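\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPb}{\overline{\mathbb{C}P}{}^2}
\newcommand{\RP}{\mathbb{R}P^2}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}

\title{Equivalent exotic projective planes in $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two embeddings of a surface in a 4-manifold form an equivalent exotic pair if they differ by an ambient diffeomorphism and are isotopic topologically but not smoothly. Konno, Mallick and Taniguchi found such a pair of projective planes in a closed simply-connected 4-manifold with $b_2=13$. We give explicit pairs in $S^2\times S^2$ and $\CP\#\CPb$, and infinite families in $\CP\#n\CPb$ for every $n\ge2$. The same holds in every non-orientable genus $h$. For $h\ge 3$ we also obtain pairs of embeddings in $\CP$; none exist in $S^4$. The tool is a bound on the normal Euler number $e$ of a non-orientable surface, proved with 2-parameter families of Seiberg--Witten equations. It implies that, when $b^+=1$ and $e\ge 2h+4$, all dual spheres of the surface have proportional homology classes. This threshold is sharp for every $h$.
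\end{abstract}

\maketitle

\section{Introduction}

Exotic surfaces go back to Finashin, Kreck and Viro \cite{FKV}, who knotted $\#_{10}\RP$ in $S^4$ in infinitely many ways that are topologically the same. Rim surgery \cite{FS} later produced many orientable examples, and Miyazawa \cite{Mi} used real Seiberg--Witten theory to find exotic projective planes in $S^4$. In each of these constructions the surfaces are told apart by an invariant of the pair consisting of the 4-manifold and the surface.

Such invariants say nothing about surfaces that are carried to one another by a diffeomorphism. Schwartz \cite{Sc} found homotopic spheres of this kind that are not even topologically isotopic. Baraglia \cite{Ba24} and Auckly \cite{Au} obtained topologically isotopic, orientable examples from an adjunction inequality for families. The non-orientable case was opened by Konno, Mallick and Taniguchi \cite{KMT}. They combined corks with a families version of real Seiberg--Witten theory to find a pair of projective planes in a closed simply-connected 4-manifold with intersection form $2(+1)\oplus11(-1)$. We know of no earlier non-orientable example in a smaller closed manifold.

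In this paper we lower the second Betti number from $13$ to $2$, obtain infinite families when it is $3$, and treat every non-orientable genus. The examples need no corks, and the proofs use only the ordinary Seiberg--Witten equations on closed manifolds.

\subsection{Equivalent exotic surfaces in small 4-manifolds}

Throughout, $X$ is a closed, oriented, simply-connected smooth 4-manifold. Surfaces are closed, connected and smoothly embedded. We identify $H^2(X)$ with $H_2(X)$. A non-orientable surface $F\cong\#_h\RP$ in $X$ has a genus $h$, a normal Euler number $e$, and a class $[F]\in H_2(X;\Z/2)$. We write $P_+\subset S^4$ for the unknotted projective plane with $e=2$. Replacing $F$ by $F\#P_+$ changes neither $[F]$ nor $e-2h$. Our terminology follows \cite{KMT}.

\begin{defi}
Two embeddings $i,i'$ of a surface in $X$ are \emph{equivalent} if $i'=f\circ i$ for an orientation-preserving diffeomorphism $f$ of $X$. They are \emph{exotic} if they are ambiently isotopic in the topological category but not in the smooth one.
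\end{defi}

\begin{theo}\label{thm:main}
Let $h\ge1$.
\begin{enumerate}
\item Each of $S^2\times S^2$ and $\CP\#\CPb$ contains an equivalent exotic pair of embeddings of $\#_h\RP$.
\item For every $n\ge2$, the manifold $\CP\#n\CPb$ contains infinitely many embeddings of $\#_h\RP$, any two of which are equivalent and exotic.
\end{enumerate}
In all cases the complements are simply connected, and the surfaces are not smoothly isotopic even as unparametrized submanifolds.
\end{theo}

The simplest pair is the following. Take the graph of $z\mapsto z^3$ in $S^2\times S^2$ and form its connected sum with $P_+$. The second projective plane is the image of the first under the exchange of the two factors.

In higher genus the Betti number can be lowered once more.

\begin{theo}\label{thm:CP2}
Let $h\ge3$, and let $i$ be the inclusion in $\CP$ of the connected sum of a smooth cubic curve with $h-2$ copies of $P_+$. Then $i$ and its complex conjugate are an equivalent exotic pair of embeddings of $\#_h\RP$.
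\end{theo}

Unlike Theorem~\ref{thm:main}, this is a statement about embeddings only: the two images are isotopic, since the cubic can be taken to be real. For other differences between the smooth and topological symmetries of an embedded surface, see \cite{BS26}.

\begin{rem}\label{rem:optimal}
There is no equivalent exotic pair in $S^4$. Indeed, an orientation-preserving diffeomorphism of $S^4$ can be isotoped to be the identity on a ball containing a given surface. This applies in particular to the exotic diffeomorphisms of \cite{KPT}. So among $S^4$ and the connected sums of copies of $\CP$, $\CPb$ and $S^2\times S^2$, Theorem~\ref{thm:CP2} attains the least possible Betti number for every $h\ge3$. For $h=1,2$ the least value is $1$ or $2$, and we have not been able to decide which.

When $b_2(X)\le2$, the intersection form has only finitely many isometries. An infinite family in such an $X$ would therefore give infinitely many exotic diffeomorphisms, distinct even modulo those supported in a ball. Short of finding these, the Betti number in Theorem~\ref{thm:main}(2) cannot be lowered.
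\end{rem}

\subsection{A bound on the normal Euler number}

The obstruction behind both theorems is the following inequality. We write $H^+(X)$ for a maximal positive-definite subspace of $H^2(X;\R)$. The space of these subspaces is contractible, so it makes sense to say that a diffeomorphism reverses the orientation of $H^+(X)$.

\begin{theo}\label{thm:ineq}
Let $b^+(X)=1$, and let $F\subset X$ be a non-orientable surface of genus $h$ and normal Euler number $e$. Let $k\in H_2(X;\Z)$ satisfy $k\equiv w_2(X)+[F]\pmod 2$. Assume one of the following.
\begin{itemize}
\item[(a)] There is an orientation-preserving diffeomorphism $f$ of $X$ that fixes $F$ pointwise, fixes $k$, and reverses the orientation of $H^+(X)$.
\item[(b)] There are oriented embedded spheres $A,A'\subset X\setminus F$ of square zero with $k\cdot A>0$, $k\cdot A'>0$ and $A\cdot A'<0$.
\end{itemize}
Then
\[
k^2+e-2h\le\sigma(X).
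\]
\end{theo}

For $F=\emptyset$ the conclusion would read $k^2\le\sigma(X)$. Case (a) is then Baraglia's diagonalization theorem for families over a circle \cite{Ba21}, which descends from work of Friedman and Morgan \cite{FM}. Case (b) is then the wall-crossing argument of Kronheimer and Mrowka \cite{KM}. The class $k$ corresponds to a spin$^c$ structure on $X\setminus F$ that does not extend over $F$. Levine, Ruberman and Strle \cite{LRS} used such structures to obtain genus bounds, and other constraints on projective planes appear in \cite{BaRP}. To prove Theorem~\ref{thm:ineq} we perform a surgery along a M\"obius band in $F$. This raises $b^+$ to $2$, but it also creates two orientable surfaces that control the new positive direction. We then apply Konno's method of higher-dimensional wall-crossing \cite{Ko}.

\subsection{Dual spheres and internal stabilizations}

A \emph{dual sphere} of $F$ is an embedded sphere of square zero that meets $F$ transversely in a single point. Auckly and Sadykov \cite{AS} extended Gabai's light bulb theorem \cite{Ga} to non-orientable surfaces with a common dual sphere. We show that a surface with large Euler number remembers the homological direction of its dual.

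\begin{theo}\label{thm:dual}
Let $b^+(X)=1$, and let $F\subset X$ be a non-orientable surface with $e\ge2h+4$. Then any two dual spheres of $F$ have proportional classes in $H_2(X;\R)$. For every $h\ge1$, this fails for some surface in $\CP\#\CPb$ with $e=2h+3$.
\end{theo}

Homologous non-orientable surfaces with the same genus and Euler number become smoothly isotopic after enough internal stabilizations, that is, attachments of 1-handles \cite{BS16}. For our examples the number needed can be found exactly.

\begin{theo}\label{thm:stab}
For every $p\ge1$ there is an equivalent exotic pair of projective planes in $S^2\times S^2$ whose images become smoothly isotopic after $p$ internal stabilizations of each, but not after fewer.
\end{theo}

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains the gauge theory. Theorem~\ref{thm:ineq} is proved in Section~\ref{sec:ineq}. Section~\ref{sec:top} supplies the topological isotopies, and the remaining theorems are proved in Section~\ref{sec:proofs}.

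\section{Preliminaries: Families over a surface and stretched metrics}\label{sec:prelim}

In this section $Z$ is a closed, oriented, simply-connected smooth 4-manifold with $b^+(Z)=2$, and $c\in H_2(Z;\Z)$ is characteristic. Thus $c$ is the first Chern class of a unique spin$^c$ structure. We begin with a standard consequence of wall-crossing for families; compare \cite{LL,Ko,Ba21}.

Let $B$ be a disk or an annulus. Let $E\to B$ be a smooth bundle with fiber $Z$, with a fiberwise metric and a fiberwise spin$^c$ structure whose Chern class is $c$. The self-dual harmonic forms make up a plane bundle $H^+\to B$, and the self-dual part of $c$ is a section $c^+$ of it.

\begin{lem}\label{lem:wall}
Suppose that the unperturbed Seiberg--Witten equations have no solution over $\del B$, so that in particular $c^+\ne0$ there. If the mod $2$ Euler number of $H^+$ relative to $c^+|_{\del B}$ is nonzero, then $c^2\le\sigma(Z)$.
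\end{lem}

\begin{proof}
Suppose that $d=(c^2-\sigma(Z))/8>0$. By compactness, there are still no solutions over $\del B$ after a small perturbation. For a generic small perturbation, the irreducible part of the parametrized moduli space is a manifold of dimension $2d-1$. There is one reducible over each zero of a transverse perturbation of $c^+$, so the number of reducibles is odd. At each of them the Dirac operator, whose complex index is $d$, is onto. Each reducible therefore has a neighborhood that is a cone on $\C P^{d-1}$.

Removing the open cones leaves a compact manifold bounded by an odd number of copies of $\C P^{d-1}$. A section of $E\to B$ defines the based moduli space. This is a circle bundle which restricts to the Hopf bundle on each boundary component. The $(d-1)$st power of its Chern class is then nonzero mod $2$ on the boundary, which is impossible.
\end{proof}

For an oriented surface $\Sigma$ of genus $g$, put $\chi_-(\Sigma)=\max(0,2g-2)$.

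\begin{defi}
An oriented surface $\Sigma\subset Z$ is \emph{violating} if $\Sigma^2=0$ and $c\cdot\Sigma>\chi_-(\Sigma)$. Two violating surfaces $\Sigma,\Sigma'$ form an \emph{opposite pair} if $\Sigma\cdot\Sigma'<0$.
\end{defi}

Case (b) of the next proposition is an instance of the configuration bounds of \cite{Ko}. Case (a) applies the same method to a mapping torus. We prove the two together.

\begin{prop}\label{prop:pairs}
Let $(\Sigma_1,\Sigma_1')$ be an opposite pair. Assume one of the following.
\begin{itemize}
\item[(a)] There is an orientation-preserving diffeomorphism $\varphi$ of $Z$ that fixes $c$ and reverses the orientation of $H^+(Z)$, and that maps each of $\Sigma_1,\Sigma_1'$ to itself by an orientation-preserving isometry of a constant curvature metric.
\item[(b)] There is an opposite pair $(\Sigma_2,\Sigma_2')$ with $\Sigma_2\cup\Sigma_2'$ disjoint from $\Sigma_1\cup\Sigma_1'$.
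\end{itemize}
Then $c^2\le\sigma(Z)$.
\end{prop}

\begin{proof}
\emph{Necks.} Let $\Sigma$ be violating, with a constant curvature metric $g_\Sigma$ of area $1$. Its normal circle bundle $Y$ has a flat connection form $\theta$, which we normalize to have integral $1$ on the fibers. A \emph{neck of length $\ell$} around $\Sigma$ is a collar $[0,\ell]\times Y$ of a tubular neighborhood, with the metric $dt^2+\theta^2+g_\Sigma$. It has volume $\ell$ and scalar curvature $4\pi\chi(\Sigma)$. If $\omega$ is a closed 2-form on $Z$, then $\int_Y\omega\wedge\theta=\pm[\omega]\cdot\Sigma$, because $d\theta=0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:neck}
\int_{[0,\ell]\times Y}|\omega|^2\ \ge\ \ell\,([\omega]\cdot\Sigma)^2 .
\end{equation}

\emph{The family.} In case (b), let $B$ be a disk and $E=Z\times B$. Cover $\del B$ by four arcs, labeled $\Sigma_1,\Sigma_2,\Sigma_1',\Sigma_2'$ in cyclic order, so that only consecutive arcs overlap. Let $\{t_\Sigma\}$ be a subordinate partition of unity. Surfaces labeling consecutive arcs are disjoint. So there are metrics $g_b$, $b\in\del B$, that contain disjoint necks of length $1$ around all those $\Sigma$ with $b\in\operatorname{supp}t_\Sigma$.

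In case (a), let $B=S^1\times[0,1]$, and let $E$ be the product of the mapping torus of $\varphi$ with $[0,1]$. It has a fiberwise spin$^c$ structure because $\varphi$ fixes $c$. Put $t_{\Sigma_1}=1$ and $t_{\Sigma_1'}=0$ on one boundary circle, and the reverse on the other. Over each circle the corresponding surface sweeps out a bundle of surfaces of constant curvature. Choose a fiberwise tubular neighborhood of it and a fiberwise flat connection; the latter is possible since flat connections form a convex set. This gives metrics $g_b$, $b\in\del B$, with the same property as before.

In both cases, lengthen the neck around each $\Sigma$ by $R\,t_\Sigma(b)$, where $R>0$, and extend the resulting metrics over $B$. We check the hypotheses of Lemma~\ref{lem:wall} for large $R$.

\emph{There are no solutions over $\del B$.} Let $\Omega$ be the curvature of the determinant line bundle for a solution over $b\in\del B$, and let $s_-$ be the negative part of the scalar curvature. The integrated Weitzenb\"ock formula gives $8\|\Omega^+\|^2\le\|s_-\|^2$. Hence
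\[
\|\Omega\|^2=2\|\Omega^+\|^2-4\pi^2c^2\le C+4\pi^2R\sum_\Sigma t_\Sigma(b)\,\chi_-(\Sigma)^2 ,
\]
where $C$ is independent of $b$ and $R$. On the other hand, \eqref{eq:neck} gives
\[
\|\Omega\|^2\ge4\pi^2R\sum_\Sigma t_\Sigma(b)\,(c\cdot\Sigma)^2 .
\]
The surfaces are violating and $\sum t_\Sigma(b)=1$, so $4\pi^2R\le C$. This fails for large $R$.

\emph{The Euler number is odd.} For $b\in\del B$ put $\zeta(b)=\sum t_\Sigma(b)[\Sigma]$. The surfaces that occur in this sum are disjoint, so $\zeta^2=0$. Also $c\cdot\zeta>0$. For $\lambda\ge0$ let $\eta$ be the harmonic form in the class $c+\lambda\zeta$. Then $[\eta]^2\ge c^2$, and $[\eta]\cdot\Sigma=c\cdot\Sigma\ge1$ whenever $t_\Sigma(b)>0$. By \eqref{eq:neck},
\[
2\|\eta^+\|^2=\|\eta\|^2+[\eta]^2\ge R+c^2>0
\]
for large $R$. Moreover, a nonzero class of square zero has nonzero projection to every maximal positive subspace. Letting $\lambda$ run from $0$ to $\infty$, we see that $c^+$ and $\zeta^+$ are homotopic through nowhere-zero sections over $\del B$. For the same reason, the Euler number relative to $\zeta^+$ can be computed using any bundle of maximal positive subspaces in place of $H^+$.

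Put $p_j=[\Sigma_j]-[\Sigma_j']$. Then $p_j^2>0$, and $[\Sigma_j]$ and $[\Sigma_j']$ project to $p_j/2$ and $-p_j/2$ on the line $\R p_j$. In case (b), use the constant plane $\R p_1\oplus\R p_2$. The projection of $\zeta$ winds once around the origin, so the Euler number is $\pm1$.

In case (a), use $\R p_1\oplus\mathcal L$, where $\mathcal L\to S^1$ is a bundle of positive lines orthogonal to $[\Sigma_1]$ and $[\Sigma_1']$. Since $\varphi$ fixes $p_1$ and reverses the orientation of $H^+(Z)$, the bundle $\mathcal L$ is nontrivial. Let $\psi$ be a transverse section of it. The section
\[
\bigl((1-2\tau)p_1/2,\ \tau(1-\tau)\psi\bigr),\qquad \tau\in[0,1],
\]
extends the projection of $\zeta$ and has an odd number of zeros, all transverse. Lemma~\ref{lem:wall} now applies in both cases.
\end{proof}

\section{A families inequality for non-orientable surfaces}\label{sec:ineq}

In this section $X$, $F$ and $k$ are as in Theorem~\ref{thm:ineq}.

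\subsection{A neighborhood of a M\"obius band}

Regard $S^1$ as the unit circle in $\C$ and $D^3$ as the unit ball in $\C\times\R$. Define commuting involutions of $S^1\times D^3$ by
\[
\iota(z,v,s)=(-z,-v,s),\qquad \rho(z,v,s)=(z,\bar v,-s).
\]
Let $N=(S^1\times D^3)/\iota$, and let $M\subset N$ be the image of $S^1\times[-1,1]\times\{0\}$. Then $M$ is a M\"obius band. The map $\rho$ descends to $N$, fixes $M$ pointwise, and acts as $-1$ on its normal bundle. Since $X$ is orientable, the core of any M\"obius band in $F$ has a neighborhood in $(X,F)$ modeled on $(N,M)$. We may prescribe the orientation of the model, because $s\mapsto-s$ is a symmetry of it.

\begin{lem}\label{lem:normal}
In proving Theorem~\ref{thm:ineq}, we may assume that $h=2g+1\ge3$, that $e\ge0$, and that $(N,M)\subset(X,F)$ with $F\setminus M$ orientable. In case (a) we may also assume that $f$ acts on $N$ as $\id$ or $\rho$, and is the identity near some point of $F\setminus N$. In case (b) we may assume that $A$ and $A'$ miss $N$.
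\end{lem}

\begin{proof}
In case (a), $f$ preserves the orientation of each normal plane of $F$. After an isotopy fixing $F$, it acts on a tubular neighborhood by a section $u$ of the bundle of rotation groups of the normal planes. We are free to change $u$ by a homotopy. Over a disk, $u$ is homotopic to $1$. Over a M\"obius band the bundle of groups has inversion as its monodromy, so $u$ is homotopic there to $1$ or to $-1$.

Now sum $F$ with copies of $P_+$ until $h$ is odd, $h\ge3$ and $e\ge0$. Do this in a small ball on which $f$ is the identity in case (a), and which misses $A\cup A'$ in case (b). The hypotheses, the class $[F]$ and the number $e-2h$ are unchanged. A surface of odd genus contains a M\"obius band with orientable complement. Take $N$ to be a thin neighborhood of its core, and in case (a) apply the first paragraph to the new surface.
\end{proof}

\subsection{A closed manifold with $b^+=2$}

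Identify $\del D^3$ with $\C P^1$ by $w=v/(1-s)$. The two involutions then extend from $S^1\times\del D^3$ to $D^2\times\C P^1$ as
\[
\iota(z,w)=(-z,-w),\qquad\rho(z,w)=(z,1/w).
\]
The quotient $(D^2\times\C P^1)/\iota$ has two singular points of type $\C^2/\pm1$. Let $P$ be its minimal resolution, with exceptional $(-2)$-spheres $a_1$ and $a_2$. The map $\rho$ is holomorphic, so it lifts to $P$, where it exchanges $a_1$ and $a_2$.

The function $z^2$ maps $P$ to a disk. Let $x$ be the regular fiber given by $\{1/2\}\times\C P^1$. The central fiber is $a_1+2b+a_2$, where $b$ is a sphere meeting each $a_i$ once. Since $x\cdot b=0$, we have $b^2=-1$. The manifold $P$ deformation retracts onto the chain $a_1\cup b\cup a_2$.

Orient $N$ so that $\del N=\del P$ as oriented manifolds, and put
\[
Z_0=(X\setminus\operatorname{int}N)\cup P .
\]
Both pieces are simply connected, hence so is $Z_0$. The image $D\subset P$ of $D^2\times\{1\}$ is an embedded disk with boundary $\del M$. Therefore
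\[
T=(F\setminus\operatorname{int}M)\cup D
\]
is an orientable surface of genus $g$. Orient it by the complex orientation of $D$. Then
\begin{equation}\label{eq:table}
T\cdot x=2,\qquad T\cdot b=1,\qquad T\cdot a_i=0,\qquad T^2=e .
\end{equation}
The first three equalities are read off from the model. For the last, extend the normal field $\del/\del s$ along $M$ to a generic normal field on $F$. Its zeros have signed count $e$. Along $\del M$ it points in the real direction at $w=1$, so it extends over $D$ without zeros.

\begin{lem}\label{lem:V}
Let $V\subset H_2(Z_0;\R)$ be the orthogonal complement of $x,T,a_1,a_2$. There is an isometry $H_2(X;\R)\cong V$ that matches the two classes defined by any cycle in $X\setminus(F\cup N)$. In particular, $b^+(Z_0)=2$ and $\sigma(Z_0)=\sigma(X)-2$.
\end{lem}

\begin{proof}
The classes $x,T,a_1,a_2$ span a nondegenerate subspace of signature $(1,3)$. Since $\chi(Z_0)=\chi(X)+4$, we have $\dim V=b_2(X)$. The group $H_2(X\setminus(F\cup N);\R)$ maps onto $H_2(X;\R)$, because $H^2(F;\R)=0$. So its intersection form has rank $b_2(X)$. It also maps to $V$, preserving intersection numbers, and by rank this map is onto. The kernel of each of the two maps is the radical.
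\end{proof}

\begin{lem}\label{lem:c}
There is a characteristic class $c_0\in H_2(Z_0;\Z)$ such that
\[
c_0\cdot x=2,\qquad c_0\cdot a_i=0,\qquad c_0\cdot T\le e-2g,\qquad c_0\cdot y=k\cdot y\ \text{ for } y\in V,
\]
and
\begin{equation}\label{eq:index}
c_0^2-\sigma(Z_0)\ \ge\ k^2+e-2h-\sigma(X).
\end{equation}
\end{lem}

\begin{proof}
Represent $k$ by a surface that misses $N$, and let $K$ be its class in $Z_0$. The mod $2$ cohomology class $\alpha=w_2(Z_0)+K+T$ vanishes on $X\setminus\operatorname{int}N$, since $w_2(X)+k+[F]=0$. Thus $\alpha$ comes from $H_2(P;\Z/2)$, which is spanned by $a_1,b,a_2$. By \eqref{eq:table}, $\alpha\cdot a_i=0$ and $\alpha\cdot b=0$. These equations force $\alpha=0$ or $\alpha=a_1+a_2=x$.

Consequently $c_0=K+T+\lambda x$ is characteristic for all integers $\lambda$ of a suitable parity. Its pairings with $x$, $a_i$ and $V$ are as stated. The number $c_0\cdot T$ is congruent to $e$ mod $2$, and it changes by $4$ when $\lambda$ changes by $2$. So we can arrange that
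\[
c_0\cdot T\in\{e-2g,\ e-2g-2\}.
\]
Using $c_0\cdot T=K\cdot T+e+2\lambda$, we find
\[
c_0^2=k^2+e+2K\cdot T+4\lambda=k^2+2\,c_0\cdot T-e\ \ge\ k^2+e-4g-4 .
\]
Since $\sigma(Z_0)=\sigma(X)-2$ and $2h=4g+2$, this is \eqref{eq:index}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ineq}}

Blow up $Z_0$ at $e$ points of $F\setminus N\subset T$. In case (a), choose them in the region where $f$ is the identity. Let $Z$ be the result, $E_1,\dots,E_e$ the exceptional classes, and $\wt T$ the proper transform of $T$. Put $c=c_0-\sum E_i$. Then $c$ is characteristic, $b^+(Z)=2$, and
\[
c^2-\sigma(Z)=c_0^2-\sigma(Z_0),\qquad \wt T^2=0,\qquad c\cdot\wt T=c_0\cdot T-e\le-2g .
\]
As $g\ge1$, the oppositely oriented surface $-\wt T$ is violating. So is the sphere $x$, and $x\cdot(-\wt T)=-2$. Thus $(x,-\wt T)$ is an opposite pair.

In case (b), the spheres $A$ and $A'$ lie in $Z$ and miss $x\cup\wt T$. We have $c\cdot A=k\cdot A>0$ and $c\cdot A'=k\cdot A'>0$, so they form a second opposite pair.

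In case (a), extend $f|_{X\setminus\operatorname{int}N}$ over $P$ by $\id$ or $\rho$, and over the blow-ups by the identity. The resulting diffeomorphism $\varphi$ of $Z$ fixes $\wt T$ pointwise and acts on $x$ by a rotation. It fixes each $E_i$, preserves $\{a_1,a_2\}$, and acts on $V$ as $f$ acts on $H_2(X;\R)$. By Lemma~\ref{lem:c} it preserves the pairing of $c$ with all of these classes, so it fixes $c$. It reverses the orientation of $H^+(Z)$, since it fixes $x$ and $\wt T$ and reverses the orientation of a positive line in $V$.

In either case Proposition~\ref{prop:pairs} gives $c^2\le\sigma(Z)$, and the theorem follows from \eqref{eq:index}. \qed

\section{Homeomorphisms fixing a surface}\label{sec:top}

The topological isotopies come from two known results. The first is due to Perron and Quinn \cite{Pe,Qu}; see also \cite{GGHKP}. It says that an orientation-preserving homeomorphism of $X$ acting trivially on $H_2(X;\Z)$ is isotopic to the identity. The second is the following.

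\begin{theo}[{\cite[Theorem 0.7 and Proposition 0.8]{Bo86}}]\label{thm:boyer}
Let $W$ be a compact, oriented, simply-connected 4-manifold with connected boundary $Q$. Let $u$ be an orientation-preserving homeomorphism of $Q$. Let $\Lambda$ be an isometry of $H_2(W)$ that induces $u_*$ both on $H_2(Q)\subset H_2(W)$ and on $H_1(Q)=\operatorname{coker}(H_2(W)\to H_2(W)^*)$. Assume either that $Q$ is a rational homology sphere, or that $W$ is spin and $u$ preserves the induced spin structure on $Q$. Then $u$ extends to a homeomorphism of $W$ inducing $\Lambda$.
\end{theo}

The argument below adapts Boyer's treatment of orientable surfaces \cite{Bo93}. Non-orientable surfaces in $S^4$ are studied in \cite{COP}.

\begin{prop}\label{prop:top}
Let $F_0\subset X$ have simply-connected complement. Assume that $F_0$ is either a projective plane, or a non-orientable surface of odd genus with $[F_0]=w_2(X)$. Let $F$ be the sum of $F_0$ with any number of copies of $P_+$, and let $i$ be its inclusion. If $f$ is an orientation-preserving diffeomorphism of $X$ with $f_*[F]=[F]$, then $f\circ i$ is topologically isotopic to $i$.
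\end{prop}

\begin{proof}
We construct an orientation-preserving homeomorphism $\psi$ of $X$ with $\psi_*=f_*$ that acts as $\pm1$ on the normal disk bundle of $F_0$. This suffices. After an isotopy fixing $F_0$, the map $\psi$ is the identity on a small ball in which the connected sums are formed, so it fixes $F$ pointwise. Then $f\circ\psi^{-1}$ is isotopic to the identity and carries $i$ to $f\circ i$.

\emph{The homology of the exterior.} Let $W$ be the exterior of $F_0$, let $Q=\del W$, and let $\mu\in H_1(Q)$ be the meridian. Since $H_1(W)=0$, we have $[F_0]\ne0$. The image of $H_2(W)$ in $H_2(X)$ is the sublattice
\[
L=\{y : y\cdot[F_0]=0 \bmod 2\}
\]
of index two, and the kernel is the radical $H_2(Q)$. The torsion subgroup of $H_1(Q)$ is $L^*/L$. It has order $4$, and $\mu$ is the nonzero element of $H_2(X)/L\subset L^*/L$. Also $H_1(Q)/\langle\mu\rangle=H_1(F_0)$.

Let $w\colon H_1(Q)\to\Z/2$ be the orientation character of $F_0$. Because the genus is odd, $w$ is nonzero on the torsion of $H_1(F_0)$, and hence on $L^*/L$. Let $\rho$ be the fiberwise antipodal map of $Q$. It acts on $H_1(Q)$ by
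\begin{equation}\label{eq:rho}
y\longmapsto y+w(y)\mu .
\end{equation}
Indeed, over an orientation-preserving loop $\rho$ is isotopic to the identity. Over an orientation-reversing loop it exchanges the two classes of sections of a Klein bottle. In particular, $\rho$ acts trivially on $H_2(Q)\cong H^1(Q)$.

\emph{The isometry.} Since $w$ is nonzero on the torsion, we can write $H_1(Q)=L^*/L\oplus C$ with $C\subset\ker w$. Lift $C$ to a complement of $L^*$ in $H_2(W)^*$. The dual splitting has the form $H_2(W)=L\oplus H_2(Q)$. The map $f_*$ preserves $L$, and we put $\Lambda=f_*|_L\oplus\id$. On $H_1(Q)$ this induces the identity on $C$, together with an automorphism of $L^*/L$ that fixes $\mu$. There are only two such automorphisms, the identity and \eqref{eq:rho}. So $\Lambda$ is compatible with $u=\id$ or with $u=\rho$.

\emph{Spin structures.} If $F_0$ is a projective plane, then $Q$ is a rational homology sphere. Otherwise $W$ is spin and $X$ is not, so the induced spin structure $\mathfrak s$ on $Q$ does not extend over a meridian disk. We claim that $\rho$ preserves $\mathfrak s$. Choose a M\"obius band $M\subset F_0$ with orientable complement. Over that complement $\rho$ is isotopic to the identity, so it is enough to check the claim over $M$.

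There we compare with the real locus $\RP\subset\CP$. Its exterior is simply connected and spin, and complex conjugation acts on its normal circle bundle as $\rho$. So $\rho$ preserves some spin structure on $Q|_M$ that does not extend over a meridian disk. This structure differs from $\mathfrak s$ by a class in $H^1(Q|_M;\Z/2)$ that vanishes on $\mu$. By the formula \eqref{eq:rho}, $\rho$ fixes every such class. This proves the claim.

Theorem~\ref{thm:boyer} now extends $u$ over $W$. Extend it over the disk bundle by $\pm1$. The resulting homeomorphism $\psi$ agrees with $f$ on $L$, and hence on $H_2(X)$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Dual spheres}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Suppose that $G$ and $G'$ are dual spheres whose classes are not proportional. Write these classes as multiples of primitive classes $u$ and $u'$. Then $u$ and $u'$ have square zero and odd intersection with $[F]$. Since $b^+(X)=1$, the number $n=u\cdot u'$ is nonzero, and we choose signs so that $n>0$.

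We first find spheres in the complement of $F$. Two parallel copies of $G$ meet $F$ at nearby points, with the same sign relative to a local orientation of $F$. Join these points by an embedded arc in $F$ along which the local orientation is reversed. Tube the two copies together using the normal circles of $F$ over the arc. The result is an embedded sphere in $X\setminus F$ in the class $2[G]$. Orient it as a negative multiple of $u$ and call it $A$. In the same way, $G'$ gives a sphere $A'\subset X\setminus F$ whose class is a positive multiple of $u'$. Then $A\cdot A'<0$.

Next we choose $k$. Put $r=-\sigma(X)=b_2(X)-2$. Surgery on $G$ gives a closed negative-definite manifold with intersection form $u^\perp/\Z u$. By Donaldson's theorem \cite{Do}, which needs no assumption on the fundamental group, this form is $r(-1)$. Let $\pi$ be the orthogonal projection of $H_2(X;\R)$ onto the orthogonal complement of $u$ and $u'$. It maps $u^\perp\subset H_2(X;\Z)$ onto a lattice of full rank that is isometric to $r(-1)$.

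Every integral lift $k$ of $w_2(X)+[F]$ has odd intersection with $u$ and with $u'$. Since $u$ is primitive, there is a lift with $k\cdot u=-1$. By adding an element of $2u^\perp$, we arrange that all $r$ coordinates of $\pi(k)$ lie in $[-1,1]$. By then adding a multiple of $2u$, we arrange that $0<k\cdot u'<2n$. Now
\[
k^2=\frac{2(k\cdot u)(k\cdot u')}{n}+\pi(k)^2>-4-r=\sigma(X)-4 .
\]
Since $e\ge2h+4$, we get $k^2+e-2h>\sigma(X)$. But $k\cdot A>0$ and $k\cdot A'>0$, so this contradicts Theorem~\ref{thm:ineq}(b).

For sharpness, let $H$ and $E$ be the usual generators of $H_2(\CP\#\CPb)$. Let $F$ be the connected sum of a conic, an exceptional sphere and $P_+$. This is a projective plane with $e=4-1+2=5$. A generic line meets $F$ in two points, and a second exceptional sphere, disjoint from the line, meets $F$ in one point. Tube these two spheres together along an arc in $F$ that joins an intersection point of each. This gives a dual sphere of $F$ in the class $H+E$ or $H-E$. Changing the arc by an orientation-reversing loop gives the other class. Further sums with $P_+$ give examples with $e=2h+3$ for every $h$.
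\end{proof}

\subsection{Equivalent exotic surfaces in rational surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each manifold we specify a sphere $C$ with $C^2\ge4$, a dual sphere $G$ of $C$, and an orientation-preserving diffeomorphism $f$ that fixes the mod $2$ class of $C$. Let $F$ be the sum of $C$ with $h$ copies of $P_+$, and let $i$ be its inclusion. Then $G$ is a dual sphere of $F$, and $e-2h=C^2\ge4$. The complements of $C\#P_+$ and of $F$ are simply connected, since $G$ provides a null-homotopy of the meridian.

The embeddings $f^j\circ i$ are all equivalent. They are all topologically isotopic, by Proposition~\ref{prop:top}. Suppose that $f^j(F)$ and $f^l(F)$ are smoothly isotopic. An ambient isotopy acts trivially on homology, so $f^j(F)$ has dual spheres in both of the classes $f^j_*[G]$ and $f^l_*[G]$. By Theorem~\ref{thm:dual}, these classes are proportional. It remains to choose $C$, $G$ and $f$ so that they are not.

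In $S^2\times S^2$, let $C$ be the graph of $z\mapsto z^m$, where $m\ge3$ is odd. It has class $(1,m)$ and square $2m$. Let $G=\{\mathrm{pt}\}\times S^2$, and let $f$ exchange the factors. Then $f$ fixes $[C]$ mod $2$ and takes $[G]=(0,1)$ to $(1,0)$.

In $\CP\#n\CPb$ with $n\ge1$, let $G$ be a fiber of the ruling in the class $H-E_1$. Let $C$ be the sphere obtained by smoothing the union of a line and two other fibers. It has class $3H-2E_1$ and square $5$, and it meets $G$ once. An embedded $(-1)$-sphere $v$ splits off a $\CPb$ summand. Complex conjugation on that summand gives a diffeomorphism $r_v$, which acts on homology by $y\mapsto y+2(y\cdot v)v$. This action is trivial mod $2$.

For $n=1$, take $f=r_{E_1}$. It sends $H-E_1$ to $H+E_1$, which completes the proof of (1).

For $n\ge2$, the classes $v_1=E_1$ and $v_2=H-E_1-E_2$ are represented by $(-1)$-spheres, and $v_1\cdot v_2=1$. Take $f=r_{v_2}\circ r_{v_1}$. It fixes $v_1+v_2$, and if $y\cdot(v_1+v_2)=1$ then $f_*y\cdot v_1=y\cdot v_1+2$. Therefore
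\[
f_*^j[G]\cdot(v_1+v_2)=1,\qquad f_*^j[G]\cdot v_1=2j+1\qquad(j\in\Z).
\]
No two of the classes $f_*^j[G]$ are proportional, which proves (2).
\end{proof}

\subsection{Equivalent exotic embeddings in $\CP$}

\begin{proof}[Proof of Theorem~\ref{thm:CP2}]
Let $F$ be the image of $i$, and let $\kappa$ be complex conjugation. The cubic is a torus of square $9$. So $F$ has genus $h$ and $e=9+2(h-2)=2h+5$, and $[F]=w_2(\CP)$.

The complements of the cubic and of $P_+$ have fundamental groups $\Z/3$ and $\Z/2$, each generated by a meridian. The connected sum identifies the two meridians, so its complement is simply connected. Applying Proposition~\ref{prop:top} to this surface of genus $3$ shows that $\kappa\circ i$ is topologically isotopic to $i$.

Suppose that the two embeddings were smoothly isotopic. By isotopy extension, $\kappa$ would be isotopic to a diffeomorphism fixing $F$ pointwise. That diffeomorphism acts as $-1$ on $H_2(\CP)$, so Theorem~\ref{thm:ineq}(a) applies with $k=0$. It gives $5=e-2h\le\sigma(\CP)=1$, a contradiction.
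\end{proof}

\subsection{Internal stabilizations}

We use the light bulb theorem of \cite{AS} in the following form. Let $G\subset X$ be a sphere with simply-connected complement. Then two homotopic non-orientable surfaces that have the same normal Euler number, and have $G$ as a common dual sphere, are smoothly isotopic. Since $X$ is simply connected, maps $\#_h\RP\to X$ are classified up to homotopy by their classes in $H_2(X;\Z/2)$.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Take the pair of projective planes in $S^2\times S^2$ from the proof of Theorem~\ref{thm:main}, with $m=2p+1$. Both have $e=4p+4$ and mod $2$ class $(1,1)$. One has the dual sphere $\{\mathrm{pt}\}\times S^2$, and the other has $S^2\times\{\mathrm{pt}\}$.

Attach $q$ handles to each of them, in any way. By general position the handles miss the dual spheres. The new surfaces have genus $h=2q+1$, with the same Euler number and mod $2$ class as before. Thus
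\[
e-2h=4(p-q)+2 .
\]
If $q<p$, Theorem~\ref{thm:dual} shows that they are not smoothly isotopic.

If $q=p$, compare them with the sum of the diagonal and $2p+1$ copies of $P_+$. This surface has the same genus, Euler number and mod $2$ class. It has both $\{\mathrm{pt}\}\times S^2$ and $S^2\times\{\mathrm{pt}\}$ as dual spheres. By the light bulb theorem, each of the two stabilized surfaces is smoothly isotopic to it.
\end{proof}

\begin{thebibliography}{GGHKP}

\bibitem[Au]{Au} D. Auckly, \emph{Smoothly knotted surfaces that remain distinct after many internal stabilizations}, preprint, 2023.

\bibitem[AS]{AS} D. Auckly and R. Sadykov, \emph{On non-orientable surfaces in 4-manifolds}, arXiv:1808.08605.

\bibitem[Ba1]{Ba21} D. Baraglia, \emph{Constraints on families of smooth 4-manifolds from Bauer--Furuta invariants}, Algebr. Geom. Topol. \textbf{21} (2021), 317--349.

\bibitem[Ba2]{Ba24} D. Baraglia, \emph{An adjunction inequality obstruction to isotopy of embedded surfaces in 4-manifolds}, Math. Res. Lett. \textbf{31} (2024).

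\bibitem[Ba3]{BaRP} D. Baraglia, \emph{Constraints on embedded spheres and real projective planes in 4-manifolds from Seiberg--Witten theory}, arXiv:2410.10033.

\bibitem[BS1]{BS16} R. \.I. Baykur and N. Sunukjian, \emph{Knotted surfaces in 4-manifolds and stabilizations}, J. Topol. \textbf{9} (2016), 215--231.

\bibitem[BS2]{BS26} R. \.I. Baykur and N. Sunukjian, \emph{Exotic knottings and symmetries of surfaces in 4-manifolds}, arXiv:2607.27751.

\bibitem[Bo1]{Bo86} S. Boyer, \emph{Simply-connected 4-manifolds with a given boundary}, Trans. Amer. Math. Soc. \textbf{298} (1986), 331--357.

\bibitem[Bo2]{Bo93} S. Boyer, \emph{Realization of simply-connected 4-manifolds with a given boundary}, Comment. Math. Helv. \textbf{68} (1993), 20--47.

\bibitem[COP]{COP} A. Conway, P. Orson and M. Powell, \emph{Unknotting nonorientable surfaces}, arXiv:2306.12305.

\bibitem[Do]{Do} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

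\bibitem[FKV]{FKV} S. M. Finashin, M. Kreck and O. Ya. Viro, \emph{Exotic knottings of surfaces in the 4-sphere}, Bull. Amer. Math. Soc. \textbf{17} (1987), 287--290.

\bibitem[FS]{FS} R. Fintushel and R. J. Stern, \emph{Surfaces in 4-manifolds}, Math. Res. Lett. \textbf{4} (1997), 907--914.

\bibitem[FM]{FM} R. Friedman and J. W. Morgan, \emph{On the diffeomorphism types of certain algebraic surfaces. I}, J. Differential Geom. \textbf{27} (1988), 297--369.

\bibitem[Ga]{Ga} D. Gabai, \emph{The 4-dimensional light bulb theorem}, J. Amer. Math. Soc. \textbf{33} (2020), 609--652.

\bibitem[GGHKP]{GGHKP} D. Gabai, D. Gay, D. Hartman, V. Krushkal and M. Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, arXiv:2311.11196.

\bibitem[KPT]{KPT} S. Kang, J. Park and M. Taniguchi, \emph{Exotic diffeomorphisms and psc metrics on the 4-sphere}, arXiv:2611.37808.

\bibitem[Ko]{Ko} H. Konno, \emph{Bounds on genus and configurations of embedded surfaces in 4-manifolds}, J. Topol. \textbf{9} (2016), 1130--1152.

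\bibitem[KMT]{KMT} H. Konno, A. Mallick and M. Taniguchi, \emph{Exotically knotted closed surfaces from Donaldson's diagonalization for families}, arXiv:2409.07287.

\bibitem[KM]{KM} P. B. Kronheimer and T. S. Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. \textbf{1} (1994), 797--808.

\bibitem[LRS]{LRS} A. S. Levine, D. Ruberman and S. Strle, \emph{Nonorientable surfaces in homology cobordisms}, with an appendix by I. M. Gessel, Geom. Topol. \textbf{19} (2015), 439--494.

\bibitem[LL]{LL} T.-J. Li and A.-K. Liu, \emph{Family Seiberg--Witten invariants and wall crossing formulas}, Comm. Anal. Geom. \textbf{9} (2001), 777--823.

\bibitem[Mi]{Mi} J. Miyazawa, \emph{A gauge theoretic invariant of embedded surfaces in 4-manifolds and exotic $P^2$-knots}, arXiv:2312.02041.

\bibitem[Pe]{Pe} B. Perron, \emph{Pseudo-isotopies et isotopies en dimension quatre dans la cat\'egorie topologique}, Topology \textbf{25} (1986), 381--397.

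\bibitem[Qu]{Qu} F. Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. \textbf{24} (1986), 343--372.

\bibitem[Sc]{Sc} H. R. Schwartz, \emph{Equivalent non-isotopic spheres in 4-manifolds}, J. Topol. \textbf{12} (2019); arXiv:1806.07541.

\end{thebibliography}

\end{document}
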